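\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\True}{\mathbf{true}}
\newcommand{\False}{\mathbf{false}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\title{A Short Proof of Quasi-decidability for a Fragment\\
of the First-order Theory of Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franek, Ratschan and Zgliczynski proved that a fragment of the first-order
theory of the reals, which includes bounded systems of $n$ computable equations
in $n$ unknowns, is quasi-decidable: some algorithm never gives a wrong answer
and halts on every sentence whose truth value survives small perturbations. We
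give a short proof of this theorem in its full generality. The algorithm samples
the input on a triangulation and adds up signs of determinants. When it fails to
confirm a system, the zeros of the piecewise linear interpolant can be pushed
from simplex to simplex until they leave the domain, violate an inequality, or
cancel. The result is a false perturbation of size less than five times the
sampling tolerance. Since this bound is uniform, quantifiers and connectives
need no separate analysis. From topology we use only the basic properties of the
degree and Hopf's theorem on self-maps of a sphere.
\end{abstract}

\section{Introduction}

Tarski's decision procedure for the real field~\cite{Tarski} does not extend to
languages with the sine function, where even the existence of a root is
undecidable~\cite{Wang}. One can ask for less: an algorithm that is always
right, but is obliged to halt only on \emph{robust} sentences, those whose truth
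value is unaffected by small changes of the functions involved. A class of
sentences with such an algorithm is called \emph{quasi-decidable}.

Franek, Ratschan and Zgliczynski~\cite[Theorem~1]{FRZ} established
quasi-decidability for the sentences that are built by conjunction, disjunction
and bounded universal quantification from bounded systems of equations and
inequalities, each having either no equations or at least as many equations as
unknowns. The hard part is termination. Their proof first characterizes robust
zeros by the topological degree. For this it smooths the function, creates
auxiliary zeros outside the domain, and cancels zeros in pairs along disjoint
curves. It then shows that the grids of the algorithm eventually capture a
region of non-zero degree, and carries this property through the formula by
compactness arguments in the parameters.

The present paper proves the same theorem without these steps. Two observations
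make this possible:
\begin{itemize}
\item A failed run of the algorithm already contains a false perturbation. It is
obtained on the algorithm's own triangulation by repeating one operation, which
moves the zeros out of a simplex through one of its facets
(Lemma~\ref{lem:sweep}). This operation deals with cancellation, with the
boundary of the domain and with the inequalities, in every dimension.
\item If the sampling tolerance is $\eps$, the perturbation is smaller than
$5\eps$, whatever the values of the free variables. So termination for a
quantified sentence can be proved at a single value of its universal variables
(Section~\ref{sec:termination}).
\end{itemize}
We use no lemma of~\cite{FRZ} and no algorithm for computing the degree. The
results taken from the literature are the Weierstrass approximation theorem and
the textbook facts stated in Section~\ref{sec:degree}. The second theorem
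of~\cite{FRZ}, on the impossibility of a certain generalization, is a separate
matter that we do not treat.

Section~\ref{sec:statement} states the theorem and Section~\ref{sec:procedure}
gives the algorithm. Section~\ref{sec:degree} recalls the degree.
Section~\ref{sec:correctness} proves correctness, Section~\ref{sec:sweep}
constructs the false perturbation, and Section~\ref{sec:termination} deduces
termination. Earlier work is discussed in Section~\ref{sec:related}, and
Section~\ref{sec:conclusion} concludes.

\section{Statement of the Result}
\label{sec:statement}

The sentences $\exists x\in[-1,1]\,.\;x^3=0$ and $\exists x\in[-1,1]\,.\;x^2=0$
are both true. The first stays true when a small continuous function is added to
its left-hand side, whereas the second is made false by adding any positive
constant. Our algorithm will have to decide the first, but not the second. The
following definitions, which are those of~\cite{FRZ}, make this precise.

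A \emph{box} is a product of non-empty closed bounded intervals with rational
endpoints, and its \emph{width} is the length of its longest edge. We write
$|\cdot|$ for the maximum norm.

\begin{definition}
\label{def:computable}
A real function $t$ on a box $\Omega$ is \emph{interval computable} if an
algorithm $\I(t)$ assigns to each box $Q\subseteq\Omega$ a rational interval
$\I(t)(Q)\supseteq t(Q)$, and for every $\eps>0$ there is a $\delta>0$ such that
this interval is shorter than $\eps$ whenever $Q$ has positive width less than
$\delta$.
\end{definition}

Such functions are continuous. The language contains the rational constants,
addition, multiplication, $=$ and $\geq$, and possibly further symbols for
interval computable functions. Every quantifier ranges over a one-dimensional
box, and these bounds keep all function applications within their domains. An
algorithmic map $\I$ supplies the algorithms for the function symbols and, by
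composition, for the terms. A term may be regarded as a function of any list of
bounded variables containing those that occur in it; this is how a constant such
as $\pi$ is evaluated to any precision.

\begin{definition}
\label{def:robust}
If two sentences differ only in their terms, their \emph{distance} is the
largest supremum norm of the difference of two corresponding terms, taken over
the box in which the variables range. Otherwise it is infinite. A sentence is
\emph{$\eta$-robust} if all sentences at distance less than $\eta$ from it share
its truth value, and \emph{robust} if this holds for some $\eta>0$.
\end{definition}

A \emph{block} is a formula, possibly with free variables, of the form
\[
\exists x\in B\,.\;[f_1=0\wedge\dots\wedge f_n=0\wedge
g_1\geq0\wedge\dots\wedge g_k\geq0],
\]
where $B\subseteq\R^m$ is a box, the $f_i$ and $g_j$ are terms, $k\geq0$, and
either $n\geq m$ or $n=0$. Let $\mathcal B$ be the smallest class of formulas
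that contains all blocks and is closed under $\wedge$, $\vee$ and bounded
universal quantification.

\begin{theorem}[Franek, Ratschan, Zgliczynski]
\label{thm:main}
The class $\mathcal B$ is quasi-decidable. That is, there is an algorithm which,
given $\I$ and a sentence $S\in\mathcal B$, halts whenever $S$ is robust, and
returns the truth value of $S$ whenever it halts.
\end{theorem}

\section{The Quasi-decision Procedure}
\label{sec:procedure}

\subsection{Universal Quantifiers, Conjunctions and Disjunctions}

Rename the bound variables apart and move the universal quantifiers to the
front. Then $S$ takes the form
\begin{equation}
\label{eq:prenex}
\forall p\in P\,.\;\Phi(\beta_1,\dots,\beta_s),
\end{equation}
where $P$ is a box, $\beta_1,\dots,\beta_s$ are the occurrences of blocks in
$S$, and $\Phi$ is built from $\wedge$ and $\vee$. In particular, $\Phi$ is a
monotone Boolean function. The rewriting does not depend on the terms, so
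changing terms in~\eqref{eq:prenex} amounts to changing them in $S$. Adding an
unused variable if necessary, we assume that $P$ has positive width.

\subsection{Systems of Equations and Inequalities}
\label{sec:blocks}

We describe what is done with each block for a given rational $\eps>0$. Write
$f=(f_1,\dots,f_n)$, and regard all terms of the block as functions of
$(p,x)\in P\times B$. Coordinates in which $B$ is a single point are treated as
constants. This can only lower $m$, so we may assume that $B$ has dimension $m$.

\paragraph{Sampling.}
For an integer $N\geq1$, divide the non-degenerate edges of $P$ and $B$ into $N$
equal parts. We call the resulting pieces $C$ of $P$ \emph{parameter boxes}.
Triangulate $B$ by the barycentric subdivision of its grid. The $m$-simplices
are called \emph{cells}, and their $(m-1)$-faces \emph{facets}. For a vertex
$w$, let $B_w$ be the smallest box containing all cells at $w$.

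Increase $N$, simultaneously for all blocks, until $\I(t)(C\times B_w)$ is
shorter than $\eps$ for all $C$, all $w$ and all
$t\in\{f_1,\dots,f_n,g_1,\dots,g_k\}$. By Definition~\ref{def:computable} this
eventually happens. Now fix $C$, and let $\hat t(w)$ be the midpoint of that
interval. It differs by less than $\eps/2$ from every value of $t$ on
$C\times B_w$.

Let $u\colon B\to\R^n$ be affine on each cell, with $u(w)=\hat f(w)$ at the
vertices. If $n\geq1$, the images under $u$ of the simplices of dimension less
than $n$ lie in finitely many hyperplanes. So some rational vector $c$ with
$|c|<\eps/2$ avoids all these images, and we can find one by enumeration and
linear algebra. Subtract $c$ from $\hat f$ and from $u$. We then have
\begin{equation}
\label{eq:generic}
u\text{ has no zero on any simplex of dimension less than }n,
\end{equation}
and, whenever $p\in C$ and $x$ lies in a cell with vertex $w$,
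\begin{equation}
\label{eq:sample}
|f(p,x)-\hat f(w)|<\eps,\qquad |g_j(p,x)-\hat g_j(w)|<\eps
\quad(j=1,\dots,k).
\end{equation}
Taking convex combinations over the vertices of a cell gives
\begin{equation}
\label{eq:close}
|f(p,x)-u(x)|<\eps\qquad(p\in C,\ x\in B).
\end{equation}

Call a cell \emph{safe} if $\hat g_j(w)\geq\eps$ for all $j$ and all its
vertices $w$. Call it \emph{low} if $|\hat f(w)|<2\eps$ for all its vertices
$w$.

\begin{lemma}
\label{lem:cells}
Let $p\in C$, and let $x$ be a point of a cell $\sigma$.
\begin{enumerate}[(a)]
\item If $\sigma$ is safe, then $g_j(p,x)>0$ for all $j$. Otherwise
$g_j(p,x)<2\eps$ for some $j$.
\item If $\sigma$ is low, then $|u(x)|<2\eps$ and $|f(p,x)|<3\eps$. Otherwise
the closed segment from $f(p,x)$ to $u(x)$ does not contain $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first half of (b) follow from~\eqref{eq:sample} and convexity
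of the norm. If $\sigma$ is not low, then
$|f(p,x)|>\eps>|f(p,x)-u(x)|$ by~\eqref{eq:sample} and~\eqref{eq:close}.
\end{proof}

\paragraph{The two tests.}
Suppose for the moment that $n=m\geq1$. Join two low cells if they share a
facet, and call the connected components of this graph \emph{clusters}. If $u$
has a zero in a cell $\sigma$, let $\ind\sigma$ be the sign of the determinant
of the linear part of $u|_\sigma$. This determinant is non-zero, since otherwise
a line of zeros would reach a facet, contrary to~\eqref{eq:generic}. If $u$ has
no zero in $\sigma$, let $\ind\sigma=0$.

The block is \emph{confirmed on $C$} if either $n=0$ and some cell is safe, or
$n=m\geq1$ and some cluster $A$ satisfies the following three conditions:
\begin{enumerate}[(i)]
\item no cell of $A$ has a facet in $\partial B$;
\item every cell of $A$ is safe;
\item $\sum_{\sigma\in A}\ind\sigma\neq0$.
\end{enumerate}
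A block with $n>m$ is never confirmed. A block is \emph{refuted on $C$} if at
every vertex $w$ we have $|\hat f(w)|\geq\eps$ or $\hat g_j(w)\leq-\eps$ for
some $j$. (For $n=0$, read $|\hat f|=|f|=0$.) Both tests are finite computations
with rational numbers.

\subsection{The Main Loop}

For $\eps=1,\frac12,\frac14,\dots$ perform the following round.
\begin{enumerate}
\item Sample and test all blocks as above. Let $a_i(C)$ be the truth value of
``$\beta_i$ is confirmed on $C$'', and $b_i(C)$ that of ``$\beta_i$ is not
refuted on $C$''.
\item If $\Phi(a_1(C),\dots,a_s(C))$ is true for every parameter box $C$, return
$\True$.
\item If $\Phi(b_1(C),\dots,b_s(C))$ is false for some parameter box $C$, return
$\False$.
\end{enumerate}

\section{Degree of a Continuous Function}
\label{sec:degree}

Let $n=m\geq1$, let $X$ be a union of cells, and let $v\colon X\to\R^n$ be
continuous with no zero on $\partial X$. We write $\deg(v,X)$ for the Brouwer
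degree of $v$ on the interior of $X$ with respect to $0$. It has the following
standard properties~\cite[Chapter~1]{Deimling}.
\begin{enumerate}[(D1)]
\item If $v$ has no zero in $X$, then $\deg(v,X)=0$.
\item If $v'\colon X\to\R^n$ is continuous and the segment from $v(x)$ to
$v'(x)$ avoids $0$ for all $x\in\partial X$, then $\deg(v,X)=\deg(v',X)$.
\item If $v$ has no zero on any facet in $X$, then
$\deg(v,X)=\sum_{\sigma\subseteq X}\deg(v,\sigma)$, the sum being over cells.
\item If $v$ is an invertible affine map with a zero inside the cell $\sigma$,
then $\deg(v,\sigma)$ is the sign of the determinant of its linear part.
\end{enumerate}
By (D1), (D3) and (D4), the union $X$ of a cluster $A$ satisfies
\begin{equation}
\label{eq:count}
\deg(u,X)=\sum_{\sigma\in A}\ind\sigma .
\end{equation}

We also use Hopf's theorem that a self-map of a sphere of degree zero is
homotopic to a constant (\cite[\S7]{Milnor}, \cite[Corollary~4.25]{Hatcher}), in
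the following form.

\begin{theorem}[Hopf]
\label{thm:hopf}
Let $\sigma\subseteq\R^n$ be an $n$-simplex and $D\subseteq\R^n$ an open ball
centred at $0$. If $v\colon\sigma\to D$ is continuous, has no zero on
$\partial\sigma$, and $\deg(v,\sigma)=0$, then $v|_{\partial\sigma}$ extends to
a continuous map $\sigma\to D\setminus\{0\}$.
\end{theorem}

This is the same statement, because $\deg(v,\sigma)$ is the degree of $v/|v|$ on
the sphere $\partial\sigma$, the set $D\setminus\{0\}$ deformation retracts to a
sphere, and $\sigma$ is a cone over $\partial\sigma$. For $n=1$ it says that two
numbers of the same sign can be joined without passing through $0$.

\section{Proof of Correctness}
\label{sec:correctness}

\begin{lemma}
\label{lem:correct}
A block that is refuted on $C$ is false at every $p\in C$. A block that is
confirmed on $C$ is true at every $p\in C$.
\end{lemma}

\begin{proof}
If the block is refuted, then~\eqref{eq:sample} shows that every $x\in B$ has
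$f(p,x)\neq0$ or $g_j(p,x)<0$ for some $j$. If it is confirmed and $n=0$, every
point of a safe cell is a solution by Lemma~\ref{lem:cells}(a).

Now let it be confirmed by a cluster $A$ with union $X$. Each point of
$\partial X$ lies on a facet that belongs to exactly one cell of
$A$.\footnote{In any ball around the point, a generic segment from the interior
of $X$ to the complement of $X$ avoids all simplices of dimension at most $n-2$.
It therefore leaves $X$ through such a facet, and the union of these facets is
closed.} By (i) such a facet belongs to a second cell, and that cell is not low,
for otherwise it would be in $A$. So Lemma~\ref{lem:cells}(b) and (D2) give
$\deg(f(p,\cdot),X)=\deg(u,X)$, which is non-zero by~\eqref{eq:count} and (iii).
By (D1), $f(p,\cdot)$ has a zero in $X$. It satisfies the inequalities by (ii)
and Lemma~\ref{lem:cells}(a).
\end{proof}

Order the truth values by $\False<\True$. The lemma says that the truth value of
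$\beta_i$ at any $p\in C$ lies between $a_i(C)$ and $b_i(C)$. Since $\Phi$ is
monotone and the parameter boxes cover $P$, every answer of the algorithm is
correct.

\section{From a Failed Test to a False Perturbation}
\label{sec:sweep}

Throughout this section we fix a block that is not confirmed on $C$. We first
remove its zeros from the safe cells.

\begin{lemma}
\label{lem:sweep}
If $n=m\geq1$, there is a continuous $v\colon B\to\R^n$ that has no zero in any
safe cell, satisfies $|v|<2\eps$ on the low cells, and equals $u$ on all other
cells.
\end{lemma}

\begin{proof}
Let $D=\{y\in\R^n: |y|<2\eps\}$. We start with $v=u$ and modify $v$ finitely
many times. It will always be continuous, map the low cells into $D$, equal $u$
on the other cells, and have no zero on any facet. By Lemma~\ref{lem:cells}(b),
all its zeros lie in low cells.

Let $\sigma$ be a low cell, and let $F$ be a facet of $\sigma$ that either lies
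in $\partial B$ or is shared with another low cell $\tau$. We \emph{empty
$\sigma$ through $F$} as follows. Take barycentric coordinates
$\lambda_0,\dots,\lambda_n$ on $\sigma$ with $F=\{\lambda_0=0\}$, and put
$\mu=\min(\lambda_1,\dots,\lambda_n)$. The map
\[
r(\lambda_0,\dots,\lambda_n)=(\lambda_0+n\mu,\ \lambda_1-\mu,\ \dots,\
\lambda_n-\mu)
\]
retracts $\sigma$ onto $\{\mu=0\}$, the union of its facets other than $F$.
Replace $v$ on $\sigma$ by $v\circ r$. If $\tau$ is present, redefine $v$ inside
$\tau$ by interpolating linearly between its current values on $\partial\tau$
and the value $0$ at the barycentre. Only the relative interiors of $\sigma$,
$F$ and $\tau$ are affected, so nothing changes on any third cell. The
properties of $v$ listed above persist, and $v$ now has no zero in $\sigma$.

We treat the clusters one at a time; the work on one of them will not affect the
cells of another. Let $A$ be a cluster with union $X$. It violates one of
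(i)--(iii), so we can choose a cell $\rho\in A$ such that
\begin{enumerate}[(1)]
\item $\rho$ has a facet in $\partial B$, or
\item $\rho$ is not safe, or
\item $\rho$ is arbitrary and $\deg(u,X)=0$, by~\eqref{eq:count}.
\end{enumerate}
Since $A$ is connected, its cells can be listed as
$\rho=\sigma_0,\sigma_1,\dots,\sigma_\ell$ so that each $\sigma_i$ with $i\geq1$
shares a facet with a cell of smaller index. Empty
$\sigma_\ell,\sigma_{\ell-1},\dots,\sigma_1$, in this order, through these
facets. A cell that has been emptied is not touched again, so afterwards all
zeros of $v$ in $X$ lie in $\rho$.

In case (1), empty $\rho$ through its facet in $\partial B$. In case (2), leave
the zeros where they are. In case (3), note that $v=u$ on $\partial X$, since we
have changed $v$ only at interior points of $X$. Hence (D1)--(D3) give
\[
\deg(v,\rho)=\deg(v,X)=\deg(u,X)=0,
\]
and Theorem~\ref{thm:hopf} lets us replace $v$ inside $\rho$ by a map into
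$D\setminus\{0\}$. In each case no safe cell of $A$ contains a zero.
\end{proof}

The next lemma expresses this perturbation by terms of the language, and covers
the remaining values of $n$ and $m$.

\begin{lemma}
\label{lem:perturb}
For every $p\in C$ there are polynomials $q_1,\dots,q_n$ in $x$, with rational
coefficients and with $|q_i|<5\eps$ on $B$, such that no $x\in B$ satisfies
\[
\bigwedge_{i=1}^n f_i(p,x)+q_i(x)=0\ \wedge\
\bigwedge_{j=1}^k g_j(p,x)-2\eps\geq0 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the compact set of all $x\in B$ that satisfy these inequalities. By
Lemma~\ref{lem:cells}(a), it is covered by safe cells. If $n=0$, no cell is
safe, so $K$ is empty and we are done.

If $n>m$, let $v=u$, which has no zero at all by~\eqref{eq:generic}. If
$n=m\geq1$, take $v$ from Lemma~\ref{lem:sweep}. In both cases $v$ has no zero
in $K$. Moreover $|v-f(p,\cdot)|<5\eps$ on $B$: where $v=u$ this follows
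from~\eqref{eq:close}, and on the low cells $|v|<2\eps$ and
$|f(p,\cdot)|<3\eps$. By the Weierstrass theorem, $v-f(p,\cdot)$ is a uniform
limit of polynomial maps $q=(q_1,\dots,q_n)$ with rational coefficients. Since
$B$ and $K$ are compact, a sufficiently close $q$ satisfies $|q|<5\eps$ on $B$
and $f(p,\cdot)+q\neq0$ on $K$.
\end{proof}

\section{Proof of Termination}
\label{sec:termination}

\paragraph{Negative case.}
Let $S$ be false, and choose $p\in P$ at which $\Phi(\beta_1,\dots,\beta_s)$ is
false. For each block that is false at $p$, the continuous function
\[
\max\{|f(p,\cdot)|,\ -g_1(p,\cdot),\ \dots,\ -g_k(p,\cdot)\}
\]
is positive on $B$, and hence at least $2\eps$ once $\eps$ is small enough.
By~\eqref{eq:sample}, all these blocks are then refuted on a parameter box $C$
containing $p$. So $\Phi(b_1(C),\dots,b_s(C))$ is false, and the algorithm
halts.

\paragraph{Positive case.}
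Let $S$ be true and $\eta$-robust. We claim that the test in Step~2 succeeds in
any round with $5\eps\leq\eta$. Suppose instead that
$\Phi(a_1(C),\dots,a_s(C))$ is false for some $C$, and pick a point $p\in C$.
Apply Lemma~\ref{lem:perturb} at this point to each block that is not confirmed
on $C$, and replace the terms $f_i$ and $g_j$ of that block by $f_i+q_i$ and
$g_j-2\eps$. The added terms do not involve the universal variables, so the new
sentence $S'$ has distance less than $5\eps$ from $S$. At the point $p$, every
block of $S'$ with $a_i(C)=\False$ is false. By monotonicity of $\Phi$, the
sentence $S'$ is false. This contradicts $\eta$-robustness.

\medskip
Together with Section~\ref{sec:correctness}, this proves
Theorem~\ref{thm:main}.\qed

\medskip
Like the procedure of~\cite{FRZ}, ours halts \emph{only} on robust sentences.
Indeed, \eqref{eq:sample} consists of finitely many strict inequalities on
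compact sets. It therefore holds, with the same samples, for all sentences
sufficiently close to $S$ (after moving all terms to the left-hand side). The
correctness proof uses nothing else about the terms except their continuity, so
the answer is correct for these sentences too.

\section{Related Work}
\label{sec:related}

Theorem~\ref{thm:main} is due to Franek, Ratschan and Zgliczynski~\cite{FRZ}. So
is the outline of our algorithm: refine a grid, merge the pieces on which $f$
may vanish, and test the degree and the inequalities on the merged pieces. The
refutation test and the use of polynomials as perturbing terms also follow their
paper. Their topological argument~\cite[Section~6]{FRZ} uses the theorems of
Sard and Tietze and Hopf's extension theorem for manifolds with boundary, and
their algorithm calls a separate procedure for the degree. Here
Lemma~\ref{lem:sweep} takes the place of that argument, and the
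sum~\eqref{eq:count} takes the place of that procedure. Their characterization
of robust zeros holds on general closed regions, a generality that
Theorem~\ref{thm:main} does not require and that we do not claim.

For a single system of $n$ equations in $n$ unknowns, Collins~\cite{Collins} had
earlier outlined an approach through index theory. Chazal, Patel and
Skraba~\cite{CPS} measure the robustness of roots of such a system by the
degrees on components of the sublevel sets of $|f|$. Our clusters are discrete
versions of those components.

Closest to our analysis of one block are the papers of Franek and
Kr\v{c}\'al~\cite{FK} and of Franek, Kr\v{c}\'al and Wagner~\cite{FKW}. The
first reduces robust solvability of a piecewise linear system, also with
inequalities, to an extension problem for maps into a sphere. The second starts,
as we do, from values at vertices and a bound on the variation over each
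simplex, and obtains upper and lower bounds on the robustness of a zero. Thus a
quantitative guarantee of the kind given in Lemma~\ref{lem:perturb} is not new
in itself. Their methods also reach underdetermined systems. To get the
guarantee that way, however, one needs the extendability criterion
of~\cite{FK}, the homotopy extension property, a simplicial approximation of
$f/|f|$, and the theorem on the primary cohomological obstruction. The direct
construction in Section~\ref{sec:sweep} needs none of these.

The devices in that construction are classical. Emptying a cell is an elementary
collapse in the sense of Whitehead~\cite{Whitehead}, and collapsing along a
spanning tree of the dual graph is the usual way of removing the top-dimensional
simplices of a manifold with boundary. Counting simplices with signs goes back
to Brouwer's definition of the degree. Our contribution is to arrange these
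devices so that they prove Theorem~\ref{thm:main} directly.

\section{Conclusion}
\label{sec:conclusion}

We have derived quasi-decidability of $\mathcal B$ from one statement about a
finite triangulation: a system that is not confirmed at tolerance $\eps$ has a
false perturbation of size less than $5\eps$. As a by-product, a true
$\eta$-robust sentence is decided at the latest in the first round with
$\eps\leq\eta/5$. The proof also shows where the restriction on the number of
unknowns enters. It allows the interpolant to avoid zero on all facets, so that
zeros are confined to the interiors of cells and can be moved from one cell to
the next. We have made no attempt at efficiency, and the size of the
triangulation grows at least exponentially with the number of variables.

\end{document}
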